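\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand*\mcchain{\mathrel{-\mkern-3mu{\circ}\mkern-3mu-}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O_{UVW}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Capacity Region for Sum-Broadcast Channels\\ with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
We show that Marton's inner bound is the capacity region of a sum of any number of broadcast channels, each of them degraded, less-noisy, more-capable, deterministic, or semi-deterministic. The result holds for all \emph{weakly primary} components, a class containing every class for which Gohari, Liu and Nair solved the two-component case. If the other components are primary, then one component may be arbitrary, and we characterize the choices of that component for which Marton's bound stays tight. We also show that these results do not extend to general components. An explicit example, analyzed by hand, shows that the capacity region of a sum is not determined by the capacity regions of its components, or even by their multi-letter Marton functionals. For this example, no finite-letter extension of Marton's inner bound reaches the sum capacity.
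\end{abstract}

\section{Introduction}
A two-receiver discrete memoryless broadcast channel $T(y,z|x)$ carries a common message of rate $R_0$ to both receivers and private messages of rates $R_1$ and $R_2$ to receivers $Y$ and $Z$ \cite{cov72,gk11}. No computable description of its capacity region $\cC(T)$ is known in general. The two standard bounds are as follows. In both, the union is over all $(W,U,V)\mcchain X\mcchain (Y,Z)$, and $I_0=\min\{I(W;Y),I(W;Z)\}$.

\begin{theorem}[Marton's inner bound, \cite{mar79}]
$\cC(T)$ contains the union $\cM(T)$ of the non-negative triples with
\begin{gather*}
R_0\le I_0,\qquad R_0+R_1\le I(U,W;Y),\qquad R_0+R_2\le I(V,W;Z),\\
R_0+R_1+R_2\le I_0+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{gather*}
\end{theorem}

\begin{theorem}[UVW outer bound, \cite{nai11}]
$\cC(T)$ is contained in the union $\cO(T)$ of the non-negative triples with
\begin{gather*}
R_0\le I_0,\qquad R_0+R_1\le I_0+I(U;Y|W),\qquad R_0+R_2\le I_0+I(V;Z|W),\\
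R_0+R_1+R_2\le I_0+\min\{I(U;Y|W)+I(X;Z|U,W),\ I(V;Z|W)+I(X;Y|V,W)\}.
\end{gather*}
\end{theorem}

El Gamal \cite{g80} found the capacity regions of the product and the sum of two reversely degraded channels. Geng, Gohari, Nair and Yu \cite{ggny14} solved products of two reversely more-capable or reversely semi-deterministic channels. Gohari, Liu and Nair \cite{gln26} defined \emph{primary} classes $\cP$ and $\hat\cP=\hat\cP_A\cup\hat\cP_B$. Using an auxiliary-receiver bound from \cite{gn22}, they proved that Marton's bound is tight for a sum of two channels in three cases: both lie in $\cP$; one lies in $\cP$ and the other in $\hat\cP$; or one lies in $\hat\cP_A$ and the other in $\hat\cP_B$ \cite[Theorem 4]{gln26}. Their theorem leaves out two general members of $\hat\cP_A$. It also cannot be iterated, because a sum of two primary channels need not be primary \cite[Section III]{gln26}.

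Huang, Liu and Liu \cite{hll26} then proved that Marton's bound is not tight in general. Their proof is computer-assisted and exhibits a channel whose two-letter Marton sum-rate exceeds its one-letter sum-rate.

In this paper we ask how far the capacity region of a sum can be obtained from its components. Theorem~\ref{thm:main} allows any number of components and replaces the three cases above by one weaker condition on each component. It also allows one arbitrary component when the rest are primary. Corollary~\ref{cor:iff} gives a necessary and sufficient condition on that component for Marton's bound to remain tight.

Theorem~\ref{thm:limits} shows where this stops. The formula of Theorem~\ref{thm:main} can fail when an arbitrary component is added to a more-capable one. The equality $\cM=\cO$ for both components does not make Marton's bound tight for their sum. The underlying example, given in Section~\ref{sec:gap}, also strengthens the theorem of \cite{hll26}, by a different argument: it is a single channel for which the $n$-letter Marton bound is strictly suboptimal for every $n$.

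\section{Preliminaries}
All alphabets are finite, logarithms are in base two, and $\overline\alpha=1-\alpha$. Receiver $Y$ is \emph{more-capable} than $Z$ if $I(X;Y)\ge I(X;Z)$ for all $p(x)$, and \emph{less-noisy} if $I(U;Y)\ge I(U;Z)$ for all $p(u,x)$. A channel is \emph{semi-deterministic} if one output is a function of $X$. The \emph{product} $T_1\otimes T_2$ uses both channels independently in parallel. The alphabets of the \emph{sum} $T_1\oplus\dots\oplus T_k$ are disjoint unions, and an input from the alphabet of $T_i$ is sent through $T_i$.

\subsection{Weighted Sum-Rate of the Inner and Outer Bounds}
For a region $\mathcal R$ let $h_{\mathcal R}(\lambda)=\max_{\mathcal R}(\lambda_0R_0+\lambda_1R_1+\lambda_2R_2)$. The regions above are convex and allow common rate to be turned into private rate. It therefore suffices to compare them for non-zero weights with $\lambda_0\ge\lambda_1,\lambda_2\ge0$ \cite[Section II-A]{gln26}. For such $\lambda$ and $\alpha\in[0,1]$, put $\theta=(\lambda,\alpha)$, $\mu=\min\{\lambda_1,\lambda_2\}$, and
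\[
a=\lambda_1-\mu+\alpha(\lambda_0-|\lambda_1-\lambda_2|),\qquad b=\lambda_0-a .
\]
As $\alpha$ varies, $a$ ranges over the interval defined by $a\ge\lambda_1-\mu$ and $b\ge\lambda_2-\mu$. Set
\begin{align*}
L&=aI(W;Y)+bI(W;Z)+(\lambda_1-\mu)I(U;Y|W)+(\lambda_2-\mu)I(V;Z|W),\\
\Sigma_M&=I(U;Y|W)+I(V;Z|W)-I(U;V|W),\\
\Sigma_Y&=I(U;Y|W)+I(X;Z|U,W),\qquad \Sigma_Z=I(V;Z|W)+I(X;Y|V,W).
\end{align*}
With suprema over $p(w,u,v,x)$ and $\beta\in[0,1]$, define
\[
F_\theta(T)=\sup\,(L+\mu\Sigma_M),\quad
G_\theta(T)=\sup\,(L+\mu\min\{\Sigma_Y,\Sigma_Z\}),\quad
G^\beta_\theta(T)=\sup\,(L+\mu\beta\Sigma_Y+\mu\overline\beta\Sigma_Z).
\]
In \cite{gln26}, $F_\theta$ is called $SR_{IB}$, $G_\theta$ is $SR_{OB,p}$, and $G^0_\theta,G^1_\theta$ are the two expressions $SR_{OB,m},SR_{OB,n}$. Since $I(V;Z|W)-I(U;V|W)\le I(V;Z|U,W)$, and symmetrically, we have $\Sigma_M\le\min\{\Sigma_Y,\Sigma_Z\}$. Hence $F_\theta\le G_\theta\le G_\theta^\beta$.

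\begin{lemma}[{\cite{agn19}, \cite[Section II-A]{gln26}}]\label{lem:support}
$h_{\cM(T)}(\lambda)=\min_\alpha F_\theta(T)$ and $h_{\cO(T)}(\lambda)\le\min_\alpha G_\theta(T)$.
\end{lemma}

\begin{lemma}\label{lem:minimax}
For every $T$ and $\theta$ there is $\beta\in[0,1]$ with $G_\theta(T)=G^\beta_\theta(T)$.
\end{lemma}
\begin{proof}
Consider the points of $\mathbb R^2$ dominated by $(L+\mu\Sigma_Y,L+\mu\Sigma_Z)$ for some $p(w,u,v,x)$. They form a convex set, because including a time-sharing variable in $W$ makes each coordinate at least its average. This set misses the open quadrant where both coordinates exceed $G_\theta(T)$. A separating line has a normal of the form $(\beta,\overline\beta)$, and gives $G^\beta_\theta(T)\le G_\theta(T)$.
\end{proof}

\subsection{Primary and Weakly Primary Broadcast Channels}
\begin{definition}
We write $T\in\cP_\theta$ if $F_\theta(T)=\min\{G^0_\theta(T),G^1_\theta(T)\}$, and $T\in\cQ_\theta$ if $F_\theta(T)=G_\theta(T)$. A channel is \emph{primary} if it lies in $\cP_\theta$ for all $\theta$, and \emph{weakly primary} if it lies in $\cQ_\theta$ for all $\theta$.
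\end{definition}

Clearly $\cP_\theta\subseteq\cQ_\theta$. For fixed $\lambda$, the class $\cP$ of \cite{gln26} is $\bigcap_\alpha\cP_\theta$, and both $\hat\cP_A$ and $\hat\cP_B$ are contained in $\bigcap_\alpha\cQ_\theta$.

\begin{lemma}[{\cite[Lemmas 3 and 4]{gln26}}]\label{lem:classes}
Less-noisy and semi-deterministic channels, hence also degraded and deterministic ones, are primary. More-capable channels are weakly primary.
\end{lemma}

\begin{lemma}\label{lem:range}
If $b\ge\lambda_2$ or $a\ge\lambda_1$, then every channel lies in $\cP_\theta$.
\end{lemma}
\begin{proof}
By symmetry assume $b\ge\lambda_2$. From $I(U;Y|W)\le I(V;Y|W)+I(X;Y|V,W)$ and $\lambda_1-\mu\le a$ we get
\[
L+\mu\Sigma_Z\le aI(V,W;Y)+bI(V,W;Z)+\lambda_1I(X;Y|V,W).
\]
The right side is $L+\mu\Sigma_M$ for the auxiliaries $((V,W),X,\emptyset)$. So $G^0_\theta\le F_\theta$.
\end{proof}

\subsection{Multi-Letter Weighted Sum-Rate for Sum-Broadcast Channels}
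Independent choices of auxiliaries give $F_\theta(T_1\otimes T_2)\ge F_\theta(T_1)+F_\theta(T_2)$. So we may define
\[
F^\infty_\theta(T)=\lim_n\tfrac1nF_\theta(T^{\otimes n})=\sup_n\tfrac1nF_\theta(T^{\otimes n}),\qquad
E_\theta=2^{F_\theta/\lambda_0},\qquad E^\infty_\theta=2^{F^\infty_\theta/\lambda_0}.
\]
For fixed $\lambda$, the functions $\frac1nF_\theta(T^{\otimes n})$ are convex and $\log|\mathcal X|$-Lipschitz in $a$. The convergence is therefore uniform in $a$, and the limit has the same two properties. The next lemma is standard.

\begin{lemma}\label{lem:cap}
$h_{\cC(T)}(\lambda)=\min_\alpha F^\infty_\theta(T)$.
\end{lemma}
\begin{proof}
Since $\frac1n\cM(T^{\otimes n})\subseteq\cC(T)$, Lemma~\ref{lem:support} and uniform convergence give ``$\ge$''. For a reliable code, let $W,U,V$ be the common and the two private messages. Then $I(U;V|W)=0$, and Fano's inequality gives $n\sum_i\lambda_iR_i\le F_\theta(T^{\otimes n})+o(n)$ for every $\alpha$.
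\end{proof}

\begin{lemma}[{\cite[Lemma 6 and Corollary 1]{gln26}}]\label{lem:sum}
$E_\theta(T_1\oplus T_2)=E_\theta(T_1)+E_\theta(T_2)$.
\end{lemma}

Products distribute over sums. Thus, for $T=T_1\oplus\dots\oplus T_k$,
\begin{equation}\label{eq:expand}
E_\theta(T^{\otimes n})=\sum_{q\in\{1,\dots,k\}^n}E_\theta(T_{q_1}\otimes\dots\otimes T_{q_n}).
\end{equation}

\begin{lemma}\label{lem:super}
For arbitrary components, $E^\infty_\theta(T)\ge\sum_iE^\infty_\theta(T_i)$. If $k=2$ and $F_\theta(T_1\otimes T_2)>F^\infty_\theta(T_1)+F^\infty_\theta(T_2)$, then this inequality is strict, and $F_\theta(T^{\otimes2n})>2F_\theta(T^{\otimes n})$ for every $n$.
\end{lemma}
\begin{proof}
Given $\gamma>0$, choose $c$ with $F_\theta(T_i^{\otimes l})\ge l(F^\infty_\theta(T_i)-\gamma)-c$ for all $i$ and $l$. By \eqref{eq:expand} and superadditivity,
$E_\theta(T^{\otimes n})\ge2^{-(kc+n\gamma)/\lambda_0}\big(\sum_iE^\infty_\theta(T_i)\big)^n$.
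This proves the first claim. Under the extra hypothesis, the first claim applied to the four components of $T^{\otimes2}$ gives
\[
E^\infty_\theta(T)^2\ge E^\infty_\theta(T_1)^2+E^\infty_\theta(T_2)^2+2E_\theta(T_1\otimes T_2)>\big(E^\infty_\theta(T_1)+E^\infty_\theta(T_2)\big)^2 .
\]
Finally, expand $E_\theta(T^{\otimes2n})$ and $E_\theta(T^{\otimes n})^2$ by \eqref{eq:expand}. Each term of the first is at least the corresponding term of the second. One of these inequalities is strict, because
$F_\theta(T_1^{\otimes n}\otimes T_2^{\otimes n})\ge nF_\theta(T_1\otimes T_2)>F_\theta(T_1^{\otimes n})+F_\theta(T_2^{\otimes n})$.
\end{proof}

\section{The Gap between Joint and Separate Coding}\label{sec:gap}
We construct channels $T_\star$ and $S$ that satisfy the extra hypothesis of Lemma~\ref{lem:super}. Fix
\[
\theta_0=\big((1,1,1),\tfrac12\big),\qquad \epsilon=\tfrac1{120},\qquad\kappa=\tfrac1{20},\qquad N=2^{16},\qquad\eta=6/N .
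\]
Both channels have input $X=(A,B,D,D')$, where $A=(A_1,A_2)$ and $B=(B_1,B_2)$ lie in $\mathbb F_2^2$, and $D,D'\in\mathbb Z_N$. At each use the channel draws two uniformly random maps $g,g':\mathbb F_2^2\to\mathbb Z_N$ and a pair of maps $(\phi,\psi)$ from the table below. These three draws are independent of each other and of the input. Receiver $Y$ is told $(\phi,g)$, receiver $Z$ is told $(\psi,g')$, and they observe
\[
Y:\quad\tilde Y=\phi(A,B),\ \ K=D+g(A);\qquad\qquad Z:\quad\tilde Z=\psi(A,B),\ \ K'=D'+g'(B).
\]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc||c|ccc}
$T_\star$ & $1-2\epsilon$ & $\epsilon$ & $\epsilon$ & $S$ & $\kappa$ & $\overline\kappa/2$ & $\overline\kappa/2$\\\hline
$\phi$ & $A_1+A_2$ & $A_1+B_2$ & $A_2+B_1$ & $\phi$ & constant & $(A_1,B_1)$ & $(A_2,B_2)$\\
$\psi$ & $B_1+B_2$ & $A_1+B_1$ & $A_2+B_2$ & $\psi$ & constant & $(A_2,B_1)$ & $(A_1,B_2)$
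\end{tabular}
\end{center}
Each column is one value of $(\phi,\psi)$, headed by its probability. For comparison, let $S_0$ be the channel in which $Y$ observes $(\phi(A,B),D)$ and $Z$ observes $(\phi(A,B),D')$, with $\phi$ as in $S$ and known to both. It is a product of three degraded channels.

For these channels, \emph{all entropies are conditioned on the random maps}, which are independent of the inputs and auxiliaries. For instance, $I(X;Y|W)=H(Y|W)$.

The idea is as follows. The sender does not know $g$ and cannot cancel $g(A)$. To use $D$ it must treat $A$ as part of the message for $Y$, and likewise $B$ for $Z$. The channel then behaves like an interference channel. In $T_\star$, each $A_i$ collides with each $B_j$ at one of the two receivers, so no common choice of active bits avoids all collisions. The channel $S$ reveals two bits to each receiver, paired differently at the two receivers, in just the way that each one needs. The pattern of collisions is modeled on the CHSH game \cite{chsh69}. Using channel uncertainty to defeat precoding is in the spirit of \cite{dj16}.

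\begin{lemma}\label{lem:hash}
If $(A,D,Q)$ is independent of $g$, then $H(K|Q)\ge(1-\eta)H(A|Q)$. If $(A^n,D^n,Q)$ is independent of $g^n$, then $H(K^n|Q)\ge H(A^n|Q)-2\eta n$.
\end{lemma}
\begin{proof}
Fix a value of $Q$ and write $D=f(A,R)$ with $R$ independent of $A$. For each $r$, the map $x\mapsto f(x,r)+g(x)$ is uniformly random on a four-element domain. It is injective with probability at least $1-\eta$. So $H(K)\ge H(K|R)\ge(1-\eta)H(A)$. For the second claim, put $Q_t=(Q,K^{t-1},A_{t+1}^n)$. Then $H(K^n|Q)-H(A^n|Q)=\sum_t[H(K_t|Q_t)-H(A_t|Q_t)]$, and each term is at least $-2\eta$.
\end{proof}

\subsection{The Weighted Sum-Rate of $S$}
\begin{lemma}\label{lem:S}
The channels $S$ and $S_0$ are weakly primary, and for every $\theta$,
\[
F_\theta(S)=F_\theta(S_0)=2\overline\kappa\lambda_0+\big(\max\{a,\lambda_1\}+\max\{b,\lambda_2\}\big)\log N .
\]
\end{lemma}
\begin{proof}
For the lower bound, take $X$ uniform and put $(A,B)$ in $W$. Put $D$ in $W$ if $a\ge\lambda_1$, and otherwise set $U=D$. Treat $D'$ in the same way. This attains the stated value for both channels.

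For the upper bound, consider $S$ with any input law. Lemma~\ref{lem:hash} gives $H(K)\ge(1-\eta)H(A)$ and $H(A_j,B_j,K)\ge H(A,B_j)-\eta H(A)$. Averaging over $\phi$,
\begin{equation}\label{eq:dom}
H(\tilde Y,K)\ge\frac{\overline\kappa}2\sum_{j=1}^2H(A,B_j)+(\kappa-\eta)H(A)\ge H(\tilde Z).
\end{equation}
Symmetrically, $H(\tilde Z,K')\ge H(\tilde Y)$. Hence, for every input law,
\begin{equation}\label{eq:two}
|I(X;Y)-I(X;Z)|\le\log N,\qquad \max\{I(X;Y),I(X;Z)\}\le\log N+2\overline\kappa .
\end{equation}
The channel $S_0$ also satisfies \eqref{eq:two}, and we use nothing else.

Let $s=\max\{\lambda_1-a,0\}$ and $t=\max\{\lambda_2-b,0\}$. Then $t\le a$ and $s+t\le\mu$. Bound $\mu\min\{\Sigma_Y,\Sigma_Z\}$ by $(\mu-s)\Sigma_Y+s\Sigma_Z$, and use
\begin{align*}
(\mu-s)I(X;Z|U,W)&\le t\big(I(X;Y|U,W)+\log N\big)+(\mu-s-t)I(X;Z|W),\\
sI(X;Y|V,W)&\le s\big(I(X;Z|V,W)+\log N\big).
\end{align*}
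In the resulting bound, $I(W;Y)$, $I(U;Y|W)$ and $I(X;Y|U,W)$ have coefficients $a$, $\lambda_1-s$ and $t$, all at most $a$. The terms $I(W;Z)$, $I(V;Z|W)$ and $I(X;Z|V,W)$ have coefficients $b$, $\lambda_2-t$ and $\mu-t$, all at most $b$. Thus $G_\theta\le\lambda_0(\log N+2\overline\kappa)+(s+t)\log N$, which is the stated value.
\end{proof}

\subsection{Upper Bound on the Multi-Letter Sum-Rate of $T_\star$}
\begin{lemma}\label{lem:bits}
For any joint law of four bits,
$\sum_{i,j=1}^2H(A_i|A_i+B_j)\ge H(A_1+A_2)+H(B_1+B_2)-\frac43$.
\end{lemma}
\begin{proof}
For a bit $\xi$ let $e(\xi)=\min_cP(\xi\ne c)$. Then
\[
2e(\xi)\le H(\xi)\le2e(\xi)+\log\tfrac54<2e(\xi)+\tfrac13,
\]
where the middle inequality is the tangent to the binary entropy function at $1/5$. The best guess of $A_i$ from $A_i+B_j$ is either a constant or $A_i+B_j+c$. Its error probability is therefore $\min\{e(A_i),e(B_j)\}$, so $H(A_i|A_i+B_j)\ge2\min\{e(A_i),e(B_j)\}$. For non-negative numbers, $\sum_{i,j}\min\{x_i,y_j\}\ge\min\{x_1+x_2,y_1+y_2\}$. Also $e(A_1+A_2)\le e(A_1)+e(A_2)$, and likewise for $B$. So the sum in the lemma is at least $\min\{H(A_1+A_2),H(B_1+B_2)\}-\frac13$. Both entropies are at most $1$, and the claim follows.
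\end{proof}

\begin{lemma}\label{lem:Tstar}
$F^\infty_{\theta_0}(T_\star)\le2\log N+2-2\epsilon-\epsilon/5$.
\end{lemma}
\begin{proof}
Consider $n$ uses, and let $A,B,Y,\dots$ denote whole sequences. We write $A_{it}$ for the bit $A_i$ at time $t$. The objective $L+\Sigma_M$ equals $\frac12H(Y)+\frac12H(Z)$, which is at most $n(\log N+1)$, plus the average over the values of $W$ of
\[
\Phi=\tfrac12H(Y)+\tfrac12H(Z)-H(Y|U)-H(Z|V)-I(U;V).
\]
We bound $\Phi$ for an arbitrary law of $(U,V,X)$.

\emph{Step 1: removing $U$ and $V$.} Lemma~\ref{lem:hash} with $Q=(\tilde Y,U)$ gives
$H(Y|U)\ge H(A|U)+H(\tilde Y|A,U)-2\eta n$, and similarly for $H(Z|V)$. Moreover,
\[
H(A|U)+H(B|V)+I(U;V)\ge I(A,U;B,V)\ge I(A;B)+I(U;\tilde Y|A)+I(V;\tilde Z|B),
\]
since $\tilde Y$ and $\tilde Z$ are functions of $(A,B)$. Also $H(Y)\le n\log N+H(\tilde Y)$, and similarly for $Z$. Therefore $\Phi\le n\log N+4\eta n+\Psi$, where
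\[
\Psi=\tfrac12H(\tilde Y)+\tfrac12H(\tilde Z)-H(\tilde Y|A)-H(\tilde Z|B)-I(A;B).
\]

\emph{Step 2: isolating the collisions.} Let $\cJ$ be the set of times at which $(\phi,\psi)$ takes one of its two values of probability $\epsilon$. Let $Y',Z'$ be the parts of $\tilde Y,\tilde Z$ at times in $\cJ$, and $Y'',Z''$ the remaining parts. Then $H(\tilde Y|A)=H(Y'|A)$ and $H(\tilde Z|B)=H(Z'|B)$. Given $A$, each of $Y'$ and $Z'$ reveals one uniformly chosen bit of $B$ at each time in $\cJ$. Hence $H(Y'|A)=H(Z'|A)$, and in the same way $H(Y'|B)=H(Z'|B)$. Because $Y'$ is a function of $(A,B)$,
\[
H(Y'|A)+H(Y'|B)+I(A;B)-H(Y')=I(A;B|Y'),
\]
and the same holds for $Z'$. With $n\nu=H(Y'')+H(Z'')$, these facts give
\begin{equation}\label{eq:psi}
2\Psi\le n\nu-I(A;B|Y')-I(A;B|Z').
\end{equation}

\emph{Step 3: the collisions have a cost.} Let $\Omega_t$ consist of the set $\cJ\setminus\{t\}$ and the values of $(A,B)$ at the times in this set. The maps drawn at time $t$ are independent of $(\Omega_t,A,B)$. Put
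\[
\sigma=\frac1n\sum_{t=1}^n\big[H(A_{1t}+A_{2t}|\Omega_t)+H(B_{1t}+B_{2t}|\Omega_t)\big].
\]
Each entry of $Y'$ has the form $A_{it}+B_{jt}$. Let $\bar Y$ be the sequence of the summands $A_{it}$. Given $Y'$, the sequence $\bar Y$ is a function of $A$ and also a function of $B$. So $I(A;B|Y')\ge H(\bar Y|Y')$. Expand this by the chain rule, and enlarge the conditioning at time $t$ to $(Y'_t,\Omega_t)$. Do the same for $Z'$. Each of the four pairs $(i,j)$ occurs at one of the receivers, with probability $\epsilon$. By Lemma~\ref{lem:bits}, applied for each value of $\Omega_t$,
\begin{equation}\label{eq:cost}
I(A;B|Y')+I(A;B|Z')\ge\epsilon\sum_t\sum_{i,j}H(A_{it}|A_{it}+B_{jt},\Omega_t)\ge n\epsilon\big(\sigma-\tfrac43\big).
\end{equation}
On the other hand, the values of $(A,B)$ on $\cJ$ have entropy at most $8\epsilon n$. Conditioning on them gives $H(Y'')\le8\epsilon n+\sum_tH(A_{1t}+A_{2t}|\Omega_t)$, and similarly for $Z''$. Thus $\sigma\ge\nu-16\epsilon$. Also $\nu\le2-4\epsilon$. Now \eqref{eq:psi} and \eqref{eq:cost} yield
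\[
\frac{2\Psi}n\le(1-\epsilon)\nu+\epsilon\big(16\epsilon+\tfrac43\big)\le2-4\epsilon-\epsilon\big(\tfrac23-20\epsilon\big)=2-4\epsilon-\frac\epsilon2 .
\]
Altogether, $\frac1nF_{\theta_0}(T_\star^{\otimes n})\le2\log N+2-2\epsilon-\epsilon/4+4\eta$. Since $4\eta<\epsilon/20$, the lemma follows.
\end{proof}

\subsection{Lower Bound on the Sum-Rate of $T_\star\otimes S$}\label{sec:joint}
Send the same uniform pair $(A,B)$ through both channels, and choose the four $\mathbb Z_N$-valued inputs independently and uniformly. Let $U$ consist of $A$ and both inputs $D$, let $V$ consist of $B$ and both inputs $D'$, and let $W$ be constant. Then $I(U;V)=0$.

The two outputs $K$ contribute $2\log N$ to $I(U;Y)$, and are independent of $(A,B)$. The output $\tilde Y$ of $S$ contributes $\overline\kappa$. Given that output, the sum $A_1+A_2$ always reveals one more bit of $A$. If $S$ has revealed $(A_1,B_1)$, then $A_2+B_1$ reveals one more bit too. If it has revealed $(A_2,B_2)$, then $A_1+B_2$ does. The count for $Z$ is the same, so
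\begin{equation}\label{eq:scheme}
I(U;Y)=I(V;Z)=2\log N+\overline\kappa+1-2\epsilon+\overline\kappa\epsilon .
\end{equation}
We have $F_{\theta_0}(S)=2\log N+2\overline\kappa$ by Lemma~\ref{lem:S}, and $2\kappa\epsilon=\epsilon/10$. Lemma~\ref{lem:Tstar} now gives
\begin{equation}\label{eq:gap}
F_{\theta_0}(T_\star\otimes S)\ge F^\infty_{\theta_0}(T_\star)+F_{\theta_0}(S)+\delta,\qquad\delta=\frac\epsilon{10}=\frac1{1200}.
\end{equation}

\section{Main Result}
Below, a component of a sum may itself be a finite product of channels, which we call its \emph{factors}. A single factor is allowed.

\begin{theorem}\label{thm:main}
Let $T=T_1\oplus\dots\oplus T_k$, and suppose that one of the following holds at $\theta$:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item all factors of $T_1,\dots,T_k$ lie in $\cQ_\theta$;
\item $T_1$ is arbitrary, and all factors of $T_2,\dots,T_k$ lie in $\cP_\theta$.
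\end{enumerate}
Then $E^\infty_\theta(T)=\sum_iE^\infty_\theta(T_i)$. Moreover $F^\infty_\theta(T_i)=F_\theta(T_i)$ for every $i$, except possibly for $i=1$ in case (b). Consequently, if for a given $\lambda$ one of the two conditions holds for each $\alpha$, then
\begin{equation}\label{eq:formula}
\max_{(R_0,R_1,R_2)\in\cC(T)}\lambda_0R_0+\lambda_1R_1+\lambda_2R_2=\min_{\alpha\in[0,1]}\lambda_0\log\sum_{i=1}^k2^{F^\infty_\theta(T_i)/\lambda_0}.
\end{equation}
In particular, $\cM(T)=\cC(T)$ if all factors are weakly primary.
\end{theorem}

By Lemma~\ref{lem:classes} and distributivity, Marton's bound is tight for every channel built by finitely many sums and products from degraded, less-noisy, more-capable, deterministic and semi-deterministic channels, in either orientation. All three cases of the capacity statement in \cite[Theorem 4]{gln26} are instances of (a) with $k=2$. So is the case of two members of $\hat\cP_A$, or two of $\hat\cP_B$.

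\begin{corollary}\label{cor:iff}
For any channel $T_1$, the following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $F_\theta(T_1^{\otimes n})=nF_\theta(T_1)$ for all $n$ and all $\theta$;
\item $\cM(T)=\cC(T)$ for every sum $T=T_1\oplus T_2\oplus\dots\oplus T_k$ with $T_2,\dots,T_k$ primary.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:limits}
Let $T_\star$, $S$ and $S_0$ be the channels of Section~\ref{sec:gap}.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $T=T_\star\oplus S$ and every $n\ge1$, the largest sum-rate in $\frac1n\cM(T^{\otimes n})$ is strictly below the sum capacity of $T$.
\item The weakly primary channels $S$ and $S_0$ have the same capacity region and the same functions $F_\theta$, $F_\theta^\infty$ and $G_\theta$. Yet $T_\star\oplus S$ has a strictly larger sum capacity than $T_\star\oplus S_0$.
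\item There are channels $T_1$ and $T_2$, with $T_2$ more-capable, for which \eqref{eq:formula} fails at some $\lambda$.
\item There are channels $T_1$ and $T_2$ with $\cM(T_i)=\cC(T_i)=\cO(T_i)$ for $i=1,2$, but $\cM(T_1\oplus T_2)\subsetneq\cC(T_1\oplus T_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part (b), no formula in terms of these quantities can give the capacity region of all sums. Part (c) shows that the two conditions of Theorem~\ref{thm:main} cannot be merged. It needs unequal weights, since for $\lambda=(1,1,1)$ a more-capable factor is additive with every other channel \cite[Theorem 1]{ggny14}. \hfill$\diamondsuit$
\end{remark}

\subsection{Some Useful Preliminaries}
The next lemma is the converse behind Theorem~\ref{thm:main}. Its two-factor step follows the factorization argument and the product outer bound of \cite{ggny14}. The new step is to sort the factors by their parameters $\beta$ and to average over a cut point.

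\begin{lemma}\label{lem:product}
For arbitrary channels,
\begin{align}
F_\theta(T_1\otimes\dots\otimes T_k)&\le\sum_{i=1}^kG_\theta(T_i),\label{eq:prodQ}\\
F_\theta(T_1\otimes T_2)&\le F_\theta(T_1)+\min\{G^0_\theta(T_2),G^1_\theta(T_2)\}.\label{eq:prodP}
\end{align}
In particular, $F^\infty_\theta\le G_\theta$.
\end{lemma}
\begin{proof}
Fix $p(w,u,v,x^k)$ and put $W_i=(W,Y^{i-1},Z_{i+1}^k)$. Then $(W_i,U,V)\mcchain X_i\mcchain(Y_i,Z_i)$. A subscript $i$ on $L$ or $\Sigma$ means evaluation for $T_i$ at $(W_i,U,V,X_i)$. By the Csisz\'ar sum identity \cite{gk11},
\[
\Gamma:=\sum_iI(Y_i;Z_{i+1}^k|W,Y^{i-1})=\sum_iI(Z_i;Y^{i-1}|W,Z_{i+1}^k).
\]
The chain rule gives
\[
I(W;Y^k)\le\sum_iI(W_i;Y_i)-\Gamma,\qquad I(U;Y^k|W)\le\sum_iI(U;Y_i|W_i)+\Gamma,
\]
and the same inequalities with $(V,Z)$ in place of $(U,Y)$. Since $\lambda_0-|\lambda_1-\lambda_2|\ge\mu$,
\begin{equation}\label{eq:L}
L\le\sum_iL_i-\mu\Gamma .
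\end{equation}
We claim that for every $j\in\{1,\dots,k\}$,
\begin{equation}\label{eq:cut}
\Sigma_M\le\Gamma+\sum_{i<j}\Sigma_{Z,i}+\Sigma_{M,j}+\sum_{i>j}\Sigma_{Y,i}.
\end{equation}

First let $k=j=2$, so that $\Gamma=I(Y_1;Z_2|W)$. The identities
\begin{align*}
I(V;Z_2|W)&=I(V;Z_2|W,Y_1)+\Gamma-I(Y_1;Z_2|V,W),\\
I(U;Y_1|W)-I(U;V|W)&=I(U;Y_1|V,W)-I(U;V|W,Y_1)
\end{align*}
give
\[
\Sigma_M=\Gamma+\Sigma_{M,2}+I(V;Z_1|W_1)+I(U;Y_1|V,W)-I(Y_1;Z_2|V,W).
\]
Now $I(U;Y_1|V,W)\le I(X_1,Z_2;Y_1|V,W)=I(Y_1;Z_2|V,W)+I(X_1;Y_1|V,W_1)$, which proves this case. The case $k=2$, $j=1$ follows by exchanging the receivers and reversing the order of the factors.

For general $k$, use the first case to split off the factors $i=1,\dots,j-1$ in turn, with $(W,Y^{i-1})$ in the role of $W$. Then use the second case to split off $i=k,\dots,j+1$, with $(W,Y^{j-1},Z_{i+1}^k)$ in that role. Factor $i$ ends up conditioned on $W_i$, and the extra terms total
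\[
\sum_{i<j}I(Y_i;Z_{i+1}^k|W,Y^{i-1})+\sum_{i>j}I(Z_i;Y_j^{i-1}|W,Y^{j-1},Z_{i+1}^k).
\]
This equals $\Gamma$, by the Csisz\'ar sum identity for the factors $j,\dots,k$ given $(W,Y^{j-1})$. This proves \eqref{eq:cut}.

Combining \eqref{eq:L} with \eqref{eq:cut} for $k=2$, in both orders of the factors, gives \eqref{eq:prodP}.

For \eqref{eq:prodQ}, choose $\beta_i$ with $G_\theta(T_i)=G^{\beta_i}_\theta(T_i)$ by Lemma~\ref{lem:minimax}. Order the factors so that $0=\beta_0\le\beta_1\le\dots\le\beta_k\le\beta_{k+1}=1$. As $\Sigma_{M,j}\le\min\{\Sigma_{Y,j},\Sigma_{Z,j}\}$, inequality \eqref{eq:cut} implies
\[
\Sigma_M\le\Gamma+\sum_{i\le j}\Sigma_{Z,i}+\sum_{i>j}\Sigma_{Y,i}\qquad(j=0,1,\dots,k).
\]
All $k+1$ inequalities involve the same auxiliaries. Average them with weights $\beta_{j+1}-\beta_j$. The term $\Sigma_{Y,i}$ receives total weight $\beta_i$, so with \eqref{eq:L} we obtain
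\[
L+\mu\Sigma_M\le\sum_i\big(L_i+\mu\beta_i\Sigma_{Y,i}+\mu\overline{\beta_i}\Sigma_{Z,i}\big)\le\sum_iG_\theta(T_i).\qedhere
\]
\end{proof}

For the negative results we need to control which $\alpha$ is optimal. Let $T_+$ have input $(X_1,X_2)\in\mathbb F_2^2$. Receiver $Y$ sees $X_1+X_2$, erased with probability $1/2$. Receiver $Z$ sees $(J,X_J)$ for a uniform $J\in\{1,2\}$. Let $T_-$ be $T_+$ with the receivers exchanged.

\begin{lemma}\label{lem:steer}
The channels $T_+$ and $T_-$ are primary, with
\[
F_\theta(T_+)=\tfrac a2+\max\{b,\lambda_2\},\qquad F_\theta(T_-)=\tfrac b2+\max\{a,\lambda_1\}.
\]
Fix $\lambda$, and let $f_1\ge f_2$ be continuous functions of $a$ with $f_1(a^*)>f_2(a^*)$ for some $a^*\in(\lambda_0-\lambda_2,\lambda_1)$. Then there are integers $k_+,k_-\ge1$ such that $r=k_+E_\theta(T_+)+k_-E_\theta(T_-)$ satisfies $\min_a(f_1+r)>\min_a(f_2+r)$.
\end{lemma}
\begin{proof}
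For $T_+$ we have $I(X;Y)=\frac12H(X_1+X_2)\le\frac12(H(X_1)+H(X_2))=I(X;Z)$. Hence $\Sigma_Z\le I(X;Z|W)$ and
\[
L+\mu\Sigma_Z\le aI(X;Y)+\max\{b,\lambda_2\}I(X;Z)\le\tfrac a2+\max\{b,\lambda_2\}.
\]
The objective $L+\mu\Sigma_M$ attains this value with $X$ uniform, $U$ constant, $V=X$, and $W$ equal to $X_1+X_2$ or to $X$. The channel $T_-$ is symmetric.

Near $a^*$ we have $E_\theta(T_\pm)=c_\pm2^{\pm a/(2\lambda_0)}$ with $c_\pm>0$. Choose $\rho>0$ so that $\rho E_\theta(T_+)+E_\theta(T_-)$ is stationary at $a^*$. This function is convex, and strictly convex near $a^*$, so $a^*$ is its only minimizer. With $k_+=\lceil\rho k_-\rceil$, the function $(f_1+r)/k_-$ converges to it uniformly as $k_-\to\infty$. For large $k_-$, the minimum of $f_1+r$ is therefore attained at a point where $f_1>f_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\subsubsection{Proof of part (a)}
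By \eqref{eq:prodQ} and superadditivity, $F_\theta$ of any product of channels in $\cQ_\theta$ is the sum of their values. So $F^\infty_\theta(T_i)=F_\theta(T_i)$, and \eqref{eq:expand} becomes $E_\theta(T^{\otimes n})=\big(\sum_iE_\theta(T_i)\big)^n$.

\subsubsection{Proof of part (b)}
For $i\ge2$, part (a) gives $F^\infty_\theta(T_i)=F_\theta(T_i)$. Take a term of \eqref{eq:expand} in which $T_1$ occurs $l$ times. Remove the factors of the other components one at a time by \eqref{eq:prodP}. This gives
\[
F_\theta(T_{q_1}\otimes\dots\otimes T_{q_n})\le F_\theta(T_1^{\otimes l})+\sum_{j:\,q_j\ne1}F_\theta(T_{q_j})\le\sum_{j=1}^nF^\infty_\theta(T_{q_j}).
\]
Hence $E^\infty_\theta(T)\le\sum_iE^\infty_\theta(T_i)$. The reverse inequality is Lemma~\ref{lem:super}.

In both cases \eqref{eq:formula} follows from Lemma~\ref{lem:cap}. If $F^\infty_\theta(T_i)=F_\theta(T_i)$ for all $i$ and $\alpha$, its right side is $h_{\cM(T)}(\lambda)$ by Lemmas~\ref{lem:support} and~\ref{lem:sum}. \qed

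\subsection{Proof of Corollary~\ref{cor:iff}}
Theorem~\ref{thm:main}(b) shows that (i) implies (ii). Suppose that (i) fails, so $F^\infty_\theta(T_1)>F_\theta(T_1)$ for some $\theta$. Since $F^\infty_\theta\le G_\theta$, Lemma~\ref{lem:range} forces $\lambda_0-\lambda_2<a<\lambda_1$. Apply Lemma~\ref{lem:steer} with $f_1=E^\infty_\theta(T_1)$ and $f_2=E_\theta(T_1)$. For
\begin{equation}\label{eq:steered}
T=T_1\oplus T_+^{\oplus k_+}\oplus T_-^{\oplus k_-}
\end{equation}
we have $E^\infty_\theta(T)=f_1+r$ and $E_\theta(T)=f_2+r$. Hence $h_{\cC(T)}(\lambda)>h_{\cM(T)}(\lambda)$. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}
Lemmas~\ref{lem:S} and~\ref{lem:product} give $F^\infty_\theta=F_\theta=G_\theta$ for $S$ and $S_0$, with the same values for both. By \eqref{eq:gap}, the strict conclusions of Lemma~\ref{lem:super} hold for $T=T_\star\oplus S$ at $\theta_0$.

The substitution $(A_1,A_2,B_1,B_2,D,D')\mapsto(B_1,B_2,A_2,A_1,D',D)$ exchanges the two marginal channels of $T_\star$, and those of $S$, up to relabeling outputs. So for $\lambda=(1,1,1)$ the convex function $\alpha\mapsto F^\infty_\theta(T)$ is symmetric about $1/2$. By Lemma~\ref{lem:cap}, the sum capacity of $T$ is $F^\infty_{\theta_0}(T)$.

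\subsubsection{Proof of part (a)}
The largest sum-rate in $\frac1n\cM(T^{\otimes n})$ is at most
$\frac1nF_{\theta_0}(T^{\otimes n})<\frac1{2n}F_{\theta_0}(T^{\otimes2n})\le F^\infty_{\theta_0}(T)$.

\subsubsection{Proof of part (b)}
We have $\cC(S)=\cC(S_0)$ by Lemma~\ref{lem:cap}. The factors of $S_0$ are primary, so Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:super} give
\[
E^\infty_{\theta_0}(T_\star\oplus S_0)=E^\infty_{\theta_0}(T_\star)+E^\infty_{\theta_0}(S)<E^\infty_{\theta_0}(T).
\]
The sum capacity of $T_\star\oplus S_0$ is at most $F^\infty_{\theta_0}(T_\star\oplus S_0)$, and the claim follows.

\subsubsection{Proof of part (c)}
The Appendix constructs a more-capable channel $S_1$ and a parameter $\theta$, with $\lambda_0-\lambda_2<a<\lambda_1$, such that
\begin{equation}\label{eq:gapmc}
F_\theta(T_\star\otimes S_1)>F^\infty_\theta(T_\star)+F^\infty_\theta(S_1).
\end{equation}
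By Lemma~\ref{lem:super}, we may apply Lemma~\ref{lem:steer} to $f_1=E^\infty_\theta(T_\star\oplus S_1)$ and $f_2=E^\infty_\theta(T_\star)+E^\infty_\theta(S_1)$. Take $T_1=T_\star\oplus T_+^{\oplus k_+}\oplus T_-^{\oplus k_-}$ and $T_2=S_1$. Theorem~\ref{thm:main}(b) gives $E^\infty_\theta(T_1\oplus T_2)=f_1+r$ and $E^\infty_\theta(T_1)+E^\infty_\theta(T_2)=f_2+r$. So the left side of \eqref{eq:formula} exceeds the right side.

\subsubsection{Proof of part (d)}
Let $\mathcal X$ be the input alphabet of $T=T_\star\oplus S$. Put $T'=T\otimes T_+^{\otimes l}$ with $l\ge2\log|\mathcal X|$. By \eqref{eq:prodP} and superadditivity, $F_\theta(T')=F_\theta(T)+lF_\theta(T_+)$ for all $\theta$. At $\theta_0$,
\[
F^\infty_{\theta_0}(T')\ge F^\infty_{\theta_0}(T)+lF_{\theta_0}(T_+)>F_{\theta_0}(T').
\]
As in \eqref{eq:steered}, there are $k_\pm$ such that Marton's bound is not tight for the sum of $T_1=T'\oplus T_+^{\oplus k_+}$ and $T_2=T_-^{\oplus k_-}$.

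Now fix any $\lambda$. The admissible interval for $a$ contains both $\lambda_0-\lambda_2$ and $\lambda_1$. Up to a constant, $F_\theta(T_+)$ equals $\frac12|a-(\lambda_0-\lambda_2)|$, while $F_\theta(T)$ is $\log|\mathcal X|$-Lipschitz in $a$. So $F_\theta(T')$, and hence $F_\theta(T_1)$, is minimized at $a=\lambda_0-\lambda_2$. There $b=\lambda_2$, so $F_\theta(T_1)=G_\theta(T_1)$ by Lemma~\ref{lem:range}. Lemma~\ref{lem:support} gives $h_{\cO(T_1)}(\lambda)\le h_{\cM(T_1)}(\lambda)$. The same argument applies to $T_2$, with the minimum at $a=\lambda_1$. \qed

\section{Conclusion}
The capacity region of a sum is given by \eqref{eq:formula} when all components are weakly primary, or when all but one are primary. The formula can fail for an arbitrary component together with a more-capable one. For an arbitrary component, the term $F^\infty_\theta(T_1)$ remains a multi-letter quantity, and we have not determined it for $T_\star$. We also do not know whether Marton's bound is tight for the sum of two channels that both satisfy condition (i) of Corollary~\ref{cor:iff}.

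\appendix[A More-Capable Channel That Is Not Additive]
We prove \eqref{eq:gapmc}. Let $\tau=\delta/40$ and $\theta=((1+\tau,1+\tau,1),\frac12)$. Then $a=\frac12+\tau$ and $b=\frac12$, so $\lambda_0-\lambda_2<a<\lambda_1$. Obtain $S_1$ from $S$ by replacing $N$ with a large integer $M\ge N$, and by giving $(g,K)$ to receiver $Z$ as well. The inequality $H(\tilde Z,K')\ge H(\tilde Y)$ from the proof of Lemma~\ref{lem:S} holds for every input law. Applied conditionally on $(g,K)$, it shows that $Z$ is more-capable than $Y$.

We first show that, for large $M$ and every input law,
\begin{equation}\label{eq:dich}
\tfrac12H(A|K)-\tau H(K)\le\tau .
\end{equation}
If $H(A,D)\ge2+1/\tau$, then $H(K)\ge H(D|A)\ge1/\tau$, and the left side is at most $0$. Otherwise, call a value of $(A,D)$ \emph{heavy} if its probability is at least $M^{-1/2}$. There are at most $\sqrt M$ heavy values. By Markov's inequality, the other values have total probability at most $2(2+1/\tau)/\log M$. Two values with different $A$ give the same $K$ with probability $1/M$. Guess $A$ from $(g,K)$ by choosing a consistent heavy value. The error probability is at most $2(2+1/\tau)/\log M+M^{-1/2}$. By Fano's inequality $H(A|K)\le2\tau$ for large $M$, uniformly in the input law. This proves \eqref{eq:dich}.

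The pairs revealed by $\phi$ and $\psi$ differ only in a bit of $A$. Hence $H(\tilde Z|K)\le H(\tilde Y|K)+H(A|K)$, and so $H(Z)-H(Y)\le\log M+H(A|K)$. With $H(Y)\ge H(K)$ and \eqref{eq:dich}, this gives $\frac12H(Z)-aH(Y)\le\frac12\log M+\tau$ for every input law. The objective defining $G^{1/2}_\theta(S_1)$ equals
\[
aH(Y)+\tfrac12H(Z)+\big[\tfrac12H(Z|U,W)-aH(Y|U,W)\big]+\tfrac12\big[H(Y|V,W)-H(Z|V,W)\big].
\]
The last bracket is at most $0$. Also $H(Y)\le\log M+2\overline\kappa$ and $H(Z)\le2\log M+2\overline\kappa$. By Lemma~\ref{lem:product},
\[
F^\infty_\theta(S_1)\le G^{1/2}_\theta(S_1)\le(2+\tau)\log M+2\overline\kappa+3\tau .
\]
The objectives at $\theta$ and $\theta_0$ differ by $\tau I(U,W;Y)$. Since $\log N+1=17$, Lemma~\ref{lem:Tstar} gives
\[
F^\infty_\theta(T_\star)\le2\log N+2-2\epsilon-\epsilon/5+17\tau .
\]
Finally, use the scheme of Section~\ref{sec:joint} on $T_\star\otimes S_1$. As in \eqref{eq:scheme}, each of $I(U;Y)$ and $I(V;Z)$ is at least $\log M+\log N+\overline\kappa+1-2\epsilon+\overline\kappa\epsilon$. Therefore
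\[
F_\theta(T_\star\otimes S_1)\ge(1+\tau)I(U;Y)+I(V;Z)\ge(2+\tau)\log M+2\overline\kappa+2\log N+2-2\epsilon-\epsilon/10 .
\]
This exceeds $F^\infty_\theta(T_\star)+F^\infty_\theta(S_1)$ by at least $\delta-20\tau=\delta/2$, which proves \eqref{eq:gapmc}.

\end{document}
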